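# A short proof of the Keith–Zhong theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $(1,p)$-Poincaré inequality with $p>1$ on a doubling metric measure space implies a $(1,q)$-Poincaré inequality for an explicit $q<p$. The proof applies the usual pointwise Poincaré estimate to a single function, a geometric average of McShane extensions. It uses no curves, Whitney coverings, stopping times or compactness. All constants obtained are independent of the dilation factor in the hypothesis.

## 1. Introduction

Let $(X,d)$ be a metric space with at least two points. Let $\mu$ be a Borel measure that is *$D$-doubling*, meaning that $0<\mu(2B)\le D\mu(B)<\infty$ for every open ball $B$. We write $h_B$ or $\langle h\rangle_B$ for the mean of $h$ over $B$, and
$$\operatorname{Lip}f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},$$
with value $0$ at isolated points. The space satisfies a *$(1,p)$-Poincaré inequality with constants $(\lambda,C)$*, where $\lambda\ge1$, if
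$$\langle|f-f_B|\rangle_B\le C\,r\,\langle(\operatorname{Lip}f)^p\rangle_{\lambda B}^{1/p}\tag{1}$$
for every Lipschitz function $f$ and every ball $B$ of radius $r$.

**Theorem 1.** *Suppose that $\mu$ is $D$-doubling and that (1) holds for some $1<p<\infty$. Put*
$$\delta=\bigl(2^{7p+2}\,C^p\,D^{p+3}\bigr)^{-1/(p-1)},\qquad q=(1-\delta)p .$$
*Then $q>1$, and $X$ satisfies a $(1,q)$-Poincaré inequality with constants*
$$\lambda'=\frac1\delta,\qquad C'=\frac2\delta\,D^{\lceil\log_2(1/\delta)\rceil/q}.$$

By Hölder's inequality, the $(1,p-\varepsilon)$-Poincaré inequality then holds with the same constants for every $0<\varepsilon\le p\delta$.

### Previous proofs

The self-improvement is due to Keith and Zhong [KZ]. I know of three proofs.

* The original proof [KZ], also presented in [HKST, Chapter 12], establishes a good-$\lambda$ inequality for sharp maximal functions on a geodesic space, using Whitney-type extensions.
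* Kinnunen, Lehrbäck, Vähäkangas and Zhong [KLVZ] prove a norm estimate for a sharp maximal function, in a more general axiomatic setting. They use a geodesic metric, a $(p,p)$-Poincaré inequality, a Whitney covering and a stopping-time construction.
* Eriksson-Bique [EB] gives the shortest of the three. He first characterizes (1) by the existence of curves that avoid obstacles. This uses quasiconvexity, Keith's theorem [K] on upper gradients, semicontinuous approximation and the Arzelà–Ascoli theorem. He then improves the curve condition by a two-scale weak-type estimate, a choice of level, and surgery on curves. For proper spaces he obtains the explicit range
$$\varepsilon<p\,\bigl(2^{13p+3}C^pD^{3p+4}\bigr)^{-1/(p-1)},$$
and also a local version of the theorem.

### What is new

The contribution is the proof. It works directly with (1), and its only outside ingredients are McShane's extension, the Lebesgue density theorem and the Hardy–Littlewood maximal theorem.

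The self-improvement takes place in one pointwise statement, Lemma 2. It says that a majorant of $\operatorname{Lip}u$ satisfying an $A_1$ condition with an exponent slightly below $p$ controls all difference quotients of $u$. This lemma is global, so there are no scales to track. We localize afterwards with one cutoff function.

Theorem 1 contains the main theorem of [EB], with a larger range of $\varepsilon$. Section 4, which is not needed for Theorem 1, recovers the local version too.

Several ideas are borrowed. Averaging Lipschitz extensions over many levels comes from [KZ], and McShane extensions are used for this purpose in [KLVZ]. Weighting the levels by a small negative power is Lewis's device for very weak solutions [L]. Absorbing the best constant in a two-point inequality, and adding a constant to the majorant in order to localize, both have counterparts for curves in [EB]. The majorant is built by Rubio de Francia's iteration [R].

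## 2. Four standard facts

For a Borel function $h\ge0$, let $Mh(x)=\sup_{r>0}\langle h\rangle_{B(x,r)}$. The functions $Mh$ and $\operatorname{Lip}f$ are Borel. The three classical theorems used below are in [H, Chapters 1, 2 and 6].

**(a) Extension.** An $L$-Lipschitz function $u$ on a nonempty set $E\subset X$ has an $L$-Lipschitz extension to $X$, namely $\inf_{e\in E}\,(u(e)+L\,d(e,\cdot))$.

**(b) Locality.** If Lipschitz functions $u,v$ agree on a Borel set $E$, then $\operatorname{Lip}u=\operatorname{Lip}v$ almost everywhere on $E$.

Indeed, almost every $z\in E$ is a density point of $E$. At such a point, doubling gives $\operatorname{dist}(z',E)=o(d(z',z))$ as $z'\to z$. Hence $\operatorname{Lip}(u-v)(z)=0$. The claim follows because $f\mapsto\operatorname{Lip}f(z)$ is a seminorm.

**(c) The maximal theorem.** For $1<t<\infty$,
$$\|Mh\|_t\le 2D^3\frac{t}{t-1}\,\|h\|_t .$$

To check the constant, recall that the $5r$-covering lemma gives $\mu\{Mh>\tau\}\le D^3\|h\|_1/\tau$. Applying this to $h1_{\{h>\tau/2\}}$ at level $\tau/2$ and integrating in $\tau$ gives $\|Mh\|_t^t\le 2^tD^3\frac t{t-1}\|h\|_t^t$.

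**(d) The pointwise form of (1).** Put $A=8DC$. For every Lipschitz $f$ and all $x,y\in X$,
$$|f(x)-f(y)|\le A\,d(x,y)\max_{z\in\{x,y\}}\bigl(M[(\operatorname{Lip}f)^p](z)\bigr)^{1/p}.$$

This is the usual telescoping argument [HK]. Let $r=d(x,y)>0$, and let $m$ denote the maximum on the right. By symmetry we may assume $\mu(B(x,r))\le\mu(B(y,r))$. Consider the sequence
$$\dots,\ B(x,r/2),\ B(x,r),\ B(x,2r),\ B(y,r),\ B(y,r/2),\ \dots$$
Any two neighbours form a pair $B'\subset B$ with $\mu(B)\le D\mu(B')$. So (1) gives $|f_{B'}-f_B|\le DCm\cdot\operatorname{radius}(B)$. Over all these pairs the larger radii add up to $8r$. The means of $f$ tend to $f(x)$ and $f(y)$ at the two ends, and (d) follows.

## 3. Proof of Theorem 1

Put
$$s=(1-2\delta)p,\qquad N=4D^3/\delta .$$
The number $\delta$ was chosen so that
$$A\,N^{1/p}=\frac1{16\,\delta}.\tag{2}$$
This choice is possible because $p>1$: as $\delta\to0$, the left side grows only like $\delta^{-1/p}$.

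Taking $f=d(x,\cdot)$ in (d) shows that $A\ge1$. With $p'=p/(p-1)$, equation (2) therefore gives $\delta\le16^{-p'}\le 1/(16p')$. In particular, $\delta<1/16$ and $1<s<q<p$.

**Lemma 2.** *Let $w$ be a bounded Borel function with $\inf w>0$ and $M(w^s)\le Nw^s$ everywhere. If $u$ is Lipschitz and $\operatorname{Lip}u\le w$, then*
$$|u(x)-u(y)|\le\frac1{8\delta}\,d(x,y)\max\{w(x),w(y)\}\qquad\text{for all }x,y\in X.$$

*Proof.* Let
$$K=\sup_{x\ne y}\frac{|u(x)-u(y)|}{d(x,y)\max\{w(x),w(y)\}}.$$
This is finite because $u$ is Lipschitz and $\inf w>0$.

Fix $x\neq y$. Dividing $u$ and $w$ by the same positive number changes neither $K$ nor the hypotheses. We may thus assume that $\max\{w(x),w(y)\}=1$.

For $k=0,1,2,\dots$, the restriction of $u$ to $\{w\le2^k\}$ is $2^kK$-Lipschitz. By (a), it has a $2^kK$-Lipschitz extension $u_k$ to $X$. Define
$$v=(1-\theta)\sum_{k\ge0}\theta^ku_k,\qquad\theta=2^{-2\delta}.$$
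Since $w$ is bounded, $u_k=u$ for large $k$. So $v$ is a finite convex combination of Lipschitz functions. Every $u_k$ agrees with $u$ at $x$ and $y$, and hence so does $v$.

For $z\in X$, let $n\ge0$ be the least integer with $w(z)\le2^n$. By (b), for almost every $z$ we have $\operatorname{Lip}u_k(z)=\operatorname{Lip}u(z)\le w(z)$ for all $k\ge n$. Therefore
$$\operatorname{Lip}v(z)\le\theta^nw(z)+(1-\theta)K\sum_{0\le k<n}(2\theta)^k .$$
The first term is at most $w(z)^{1-2\delta}$, because $w(z)\le 2^n$. The geometric sum has ratio $2\theta>4/3$. If it is nonempty, it is therefore at most four times its last term, which is $(2^{n-1})^{1-2\delta}<w(z)^{1-2\delta}$. Since $1-\theta\le2\delta$, we obtain
$$\operatorname{Lip}v\le(1+8\delta K)\,w^{1-2\delta}\qquad\text{almost everywhere.}\tag{3}$$

Now $(w^{1-2\delta})^p=w^s$, and $M(w^s)\le N$ at both $x$ and $y$. Applying (d) to $v$ and using (2) gives
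$$\frac{|u(x)-u(y)|}{d(x,y)}=\frac{|v(x)-v(y)|}{d(x,y)}\le AN^{1/p}(1+8\delta K)=\frac1{16\delta}+\frac K2 .$$
The pair $x,y$ was arbitrary, so $K\le\frac1{16\delta}+\frac K2$. Thus $K\le\frac1{8\delta}$. ∎

*Proof of Theorem 1.* Fix a Lipschitz function $f$ and a ball $B$ of radius $r$. Put
$$B^*=\delta^{-1}B,\qquad g=1_{B^*}\operatorname{Lip}f,\qquad R=\frac r{2\delta}.$$

*The majorant.* For $t=q/s$ we have $t/(t-1)=(1-\delta)/\delta$. So by (c), $M$ has norm at most $N/2$ on $L^t$. Define $w\ge 0$ by
$$w^s=\sum_{k\ge0}N^{-k}M^k(g^s),$$
where $M^k$ is the $k$-th iterate of $M$ and $M^0$ is the identity. The function $w$ is bounded, since $g$ is bounded and $M$ does not increase suprema. Moreover,
$$g\le w,\qquad M(w^s)\le Nw^s,\qquad\|w\|_q\le2\|g\|_q.\tag{4}$$
The first inequality comes from the term $k=0$. The second follows from sublinearity of $M$ and a shift of the index. Both hold everywhere. The third follows from $\|w^s\|_t\le\sum_k2^{-k}\|g^s\|_t$ and $s>1$.

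*The cutoff.* We claim that
$$|f(x)-f(y)|\le R\,\bigl(w(x)+w(y)\bigr)\qquad\text{for all }x,y\in B.\tag{5}$$
We may assume that $a=|f(x)-f(y)|>0$. Put $c=a/R$ and
$$u(z)=\min\bigl\{\,|f(z)-f(y)|,\ (a-c\,d(z,x))_+\bigr\}.$$
Then $u$ is Lipschitz, $u(x)=a$, $u(y)=0$, and $\operatorname{Lip}u\le\max\{\operatorname{Lip}f,c\}$. If $z\notin B^*$, then $d(z,x)>r/\delta-r>R$, so $u$ vanishes near $z$. Hence $\operatorname{Lip}u\le w+c$ on all of $X$.

By Minkowski's inequality and (4),
$$\bigl(M[(w+c)^s]\bigr)^{1/s}\le N^{1/s}w+c\le N^{1/s}(w+c).$$
So Lemma 2 applies to $u$ and $w+c$. Since $d(x,y)\le2r$, it gives
$$a\le\frac{2r}{8\delta}\bigl(w(x)+w(y)+c\bigr)=\frac R2\bigl(w(x)+w(y)\bigr)+\frac a2,$$
which is (5).

*Conclusion.* Average (5) over $x,y\in B$, and use Hölder's inequality and (4):
$$\langle|f-f_B|\rangle_B\le2R\,\langle w\rangle_B\le\frac{4R\,\|g\|_q}{\mu(B)^{1/q}}=\frac{2r}\delta\Bigl(\frac{\mu(B^*)}{\mu(B)}\Bigr)^{1/q}\langle(\operatorname{Lip}f)^q\rangle_{B^*}^{1/q}.$$
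Finally, doubling gives $\mu(B^*)\le D^{\lceil\log_2(1/\delta)\rceil}\mu(B)$. ∎

## 4. The local version

The following statement contains the local theorem of [EB], which reaches the scale $\min\{r_P/4,\ r_D/(20\lambda)\}$.

**Theorem 3.** *Let $X$ be separable, with balls of positive finite measure. Suppose that doubling holds for radii less than $r_D$, and that (1) holds, with $p>1$, for radii less than $r_P$. Increase $C$ if necessary so that $8DC\ge1$, and define $\delta$ and $q$ as in Theorem 1. Then the $(1,q)$-Poincaré inequality holds for radii less than*
$$r_0=\min\{r_P,\ r_D/(20\lambda)\},$$
*with dilation factor $2\lambda$ and a constant depending only on $D,p,C,\lambda$.*

*Proof. Small balls.* Let $r<\delta r_0$. Repeat Section 3 with $M$ restricted to radii at most $8\lambda r$. Facts (a), (b) and (c) remain valid, since they now use doubling only at radii below $r_D$. Fact (d) remains valid for pairs at distance at most $4r$.

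We need Lemma 2 only for the cutoff $u$ and the weight $w+c$. Since $0\le u\le cR=4rc/(8\delta)$, its conclusion is automatic for pairs at distance greater than $4r$. For all other pairs its proof is unchanged. Thus
$$K\le\max\Bigl\{\frac1{8\delta},\ \frac1{16\delta}+\frac K2\Bigr\},$$
and again $K\le1/(8\delta)$. So the conclusion of Theorem 1 holds for radii less than $\delta r_0$.

*Chaining.* Let $B$ have radius $r<r_0$, and put $\rho=\delta r/4$. Choose a maximal $\rho$-separated set $\{z_i\}\subset\lambda B$. The balls $B_i=B(z_i,\rho)$ cover $\lambda B$. Below, implicit constants depend only on $D,p,C,\lambda$.

Doubling gives $\mu(2\lambda B)\lesssim\mu(\tfrac12B_i)$. The balls $\frac12B_i$ are disjoint and lie in $2\lambda B$, so their number is $\lesssim1$.

Call $i$ and $j$ adjacent if $d(z_i,z_j)<3\rho$, allowing $i=j$. In that case $B_i\cup B_j\subset4B_i$, and $\delta^{-1}(4B_i)\subset2\lambda B$. The small-ball inequality on $4B_i$ therefore gives
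$$\langle|f-f_{B_i}|\rangle_{B_j}\lesssim r\,\langle(\operatorname{Lip}f)^q\rangle_{2\lambda B}^{1/q}.\tag{6}$$

Let $U$ be the union of the balls in a connected component of the adjacency graph, chosen so that $U$ meets $B$. The Lipschitz function $\varphi=\min\{1,\operatorname{dist}(\cdot,U)/\rho\}$ equals $0$ on $U$ and $1$ on all the other balls $B_i$. Hence $\operatorname{Lip}\varphi=0$ on $\lambda B$. By (1), $\varphi$ is constant on $B$, so $B\subset U$.

Fix an index $i_0$ in this component. Summing (6) along paths in the component gives
$$\langle|f-f_B|\rangle_B\le2\,\langle|f-f_{B_{i_0}}|\rangle_B\lesssim r\,\langle(\operatorname{Lip}f)^q\rangle_{2\lambda B}^{1/q},$$
as required. ∎
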